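\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Shioda's unirationality conjecture for Delsarte surfaces}
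\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Delsarte surface whose level is a power of a prime $\ell \ge 11$ is unirational if and only if it is supersingular, as Shioda's conjecture predicts. We then show that the conjecture fails for Delsarte surfaces whose level is a product of two primes. The counterexamples are defined over $\Q$. We find all of their primes of unirational reduction away from the level, and they are supersingular but not uniruled at a set of primes of positive density. The obstruction needs no symmetric differential form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field $k$ of characteristic $p > 0$. One calls $X$ \emph{Shioda supersingular} if its Picard number equals its second Betti number. Every uniruled surface has this property. In \cite{Shi77}, Shioda proposed a converse.

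\medskip
\noindent
\textbf{Conjecture (Shioda).} \emph{A simply connected, Shioda supersingular surface is unirational.}
\medskip

The basic evidence is the Fermat surface $F_N$ of degree $N \ge 4$ prime to $p$. For $F_N$, unirationality and supersingularity are both equivalent to the existence of a power of $p$ congruent to $-1$ modulo $N$ \cite{Shi74, SK79}. The next class to consider consists of the \emph{Delsarte surfaces} of \cite{Shi86}, which are given by an equation with four monomials. Birationally, these are the quotients of some $F_N$ by a group of diagonal automorphisms, or equivalently the abelian covers of $\PP^2$ branched over four lines in general position. The exponent of the covering group is called the \emph{level}. A Delsarte surface is often supersingular when the Fermat surface covering it is not, and then the results on Fermat surfaces say nothing about its unirationality.

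Church \cite{Ch25} recently disproved the conjecture. His examples are product-quotient surfaces built from a Hurwitz curve of genus $14$, reduced at the supersingular primes of an elliptic curve. In the positive direction, Zou \cite{Zou26} proved the conjecture for K3 surfaces of Artin invariant at most $9$. This paper proves a result in each direction for Delsarte surfaces.

\begin{Lthm} \label{thm:positive}
Let $\ell \ge 11$ be a prime different from $p$. A Delsarte surface whose level is a power of $\ell$ is unirational if and only if it is Shioda supersingular.
\end{Lthm}

The statement becomes false once the level is allowed a second prime factor.

\begin{Lthm} \label{thm:example}
Let $s > 100$ and $a \equiv 1 \pmod{s(s-1)}$ be primes, for example $s = 101$ and $a = 20201$. For a prime $p \nmid as$, let $X_p$ be a smooth projective model over $\overline{\FF}_p$ of the surface
\[ w^a = xy\,(1 + x^s + y^s). \]
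Consider the following mutually exclusive conditions:
\begin{enumerate}
\item[(i)] some power of $p$ is congruent to $-1$ modulo $as$;
\item[(ii)] $p \equiv 1 \pmod s$ and $p$ is a primitive root modulo $a$.
\end{enumerate}
Then $X_p$ is simply connected, and it is Shioda supersingular if and only if \textup{(i)} or \textup{(ii)} holds. It is unirational if \textup{(i)} holds, and otherwise it is not uniruled.
\end{Lthm}

Thus the supersingular primes of a single surface over $\Q$ fall into two sets of positive density, with the conjecture true on the first and false on the second. As $s$ and $a$ vary, we get counterexamples in a set of characteristics of density one (Corollary~\ref{cor:density}). The main input is the following obstruction.

\begin{Lthm}[see Theorem~\ref{thm:curves}] \label{thm:obstruction}
Let $s, a \ge 100$ be integers with $p \equiv 1 \pmod s$ and $p \nmid a$, and let $e, e' \in \Z$. The surface $w^a = x^e y^{e'} (1 + x^s + y^s)$ over $k$ is not covered by a family of rational or elliptic curves.
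\end{Lthm}

Church's argument has two parts. A symmetric differential forces rational curves to be tangent to one of two foliations, and a tangent curve descends along a partial Frobenius map to a curve of lower degree. We use the second idea, for three product structures at once. For the first part we need a substitute, since the complement of four lines has logarithmic Chern numbers $c_1^2 = c_2 = 1$, where Riemann--Roch stops producing symmetric forms.

We regard a curve as a solution of a four-term unit equation over a function field $K$. The Wronskian estimate of \cite{Vol85, BM86} shows that the four terms span a plane over $K^p$. Solutions of this kind were studied by Hsia and Wang \cite{HW04} and by Koymans and Pagano \cite{KP20}. The latter exclude curves on Fermat surfaces by assuming that the degree divides no integer $mp^j + n$ with $m, n$ small and positive. No such assumption is available here: the condition that makes $X_p$ supersingular in case (ii) also makes $a$ divide some $p^j + 1$. The new step deals with this resonance. We show that it forces two auxiliary functions to have almost the same zeros, which yields a \emph{second} four-term equation. A second Wronskian then produces a M\"obius transformation defined over $K^p$, and this transformation is incompatible with the ramification of order $s$.

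Our unirational parametrizations extend Shioda's method \cite{Shi74} of fibering by forms of the additive group. Supersingularity in case (ii) comes from pure Gauss sums of the kind found by Evans \cite{Eva81}. The same source of supersingularity was used in \cite{CHJLS} to propose diagonal surfaces as tests of Shioda's conjecture. We do not classify the unirational Delsarte surfaces of arbitrary level, and our methods do not decide the open case of K3 surfaces of Artin invariant $10$.

\medskip
\noindent
\textbf{Conventions.} The field $k$ is algebraically closed of characteristic $p > 0$. Unirational parametrizations and unirulings may be inseparable. We write $\Pi \subset \PP^3$ for the plane $X_0 + X_1 + X_2 + X_3 = 0$. Its \emph{diagonals} are the three lines $X_0 + X_i = 0$, for $i = 1, 2, 3$.

\section{Rational curves on Delsarte surfaces} \label{sec:curves}

In this section we prove Theorem~\ref{thm:obstruction}. Fix integers $s, a \ge 100$ with $p \equiv 1 \pmod s$ and $p \nmid a$. In particular $p > 100$. Let $K$ be the function field of a smooth projective curve over $k$ of genus $0$ or $1$.

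\begin{defn}
A point $X = (X_0 : X_1 : X_2 : X_3) \in \Pi(K)$ with all $X_i \ne 0$ is \emph{admissible} if, at every place $P$ of $K$,
\begin{enumerate}
\item[(A1)] $s$ divides $\ord_P(X_1/X_3)$ and $\ord_P(X_2/X_3)$;
\item[(A2)] if both of these orders are zero, then $a$ divides $\ord_P(X_0/X_3)$.
\end{enumerate}
\end{defn}

The definition is symmetric in $X_1, X_2, X_3$. If $x, y, w \in K^\times$ satisfy the equation of Theorem~\ref{thm:obstruction}, then
\begin{equation} \label{eq:toplane}
(-1 - x^s - y^s : x^s : y^s : 1)
\end{equation}
is admissible. We will show that every nonconstant admissible point comes from a diagonal by repeatedly applying partial Frobenius maps.

\subsection{Heights and Wronskians}

Let $T = (T_0 : \dots : T_n) \in \PP^n(K)$. Its \emph{height} is
\[ h(T) = - \sum_P \min_i \ord_P T_i. \]
When all $T_i \ne 0$, its \emph{support} $\Sigma(T)$ is the set of places at which the $\ord_P T_i$ are not all equal, and we have $h(T_i/T_j) \le h(T)$. Here $h(f) = h(1 : f)$ is the degree of $f \in K^\times$, so that $h(fg^{\pm 1}) \le h(f) + h(g)$.

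For $f \in K \setminus \{0, 1\}$, let $\Sigma(f)$ be the set of places where $f$ takes one of the values $0, 1, \infty$. For $P \in \Sigma(f)$ let $n_P(f)$ be the multiplicity with which that value is taken, and put $n_P(f) = 0$ at other places. Then $\sum_P n_P(f) = 3h(f)$.

Since the genus is at most $1$, the curve has a nonzero regular vector field $\partial$. The kernel of $\partial$ on $K$ is $K^p$. For $f \in K^\times$, the function $\partial^j f / f$ has poles of order at most $j$, and only at the zeros and poles of $f$. The next lemma is standard \cite{Mas84, Vol85, BM86}.

\begin{lemma} \label{lem:wronskian}
\leavevmode
\begin{enumerate}
\item If $f \notin K^p$, then $h(f) \le |\Sigma(f)|$.
\item Suppose that $T_0, \dots, T_3 \in K^\times$ span a space of dimension $3$ over $K^p$, and let $\sum c_i T_i = 0$ be the relation among them, with $c \in \PP^3(K^p)$. Then $h(c) \le 3h(T)$.
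\item If moreover $\sum T_i = 0$, then $h(T) \le 3|\Sigma(T)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\omega_0 = \partial f/f$ and $\omega_1 = \partial(1-f)/(1-f)$. Then $(f : 1-f) = (-\omega_1 : \omega_0)$, and both $\omega_i$ have at most simple poles, all in $\Sigma(f)$.

(2) Let $W_i$ be the Wronskian of the three functions other than $T_i$. A Wronskian is nonzero exactly when the functions are independent over the constants $K^p$. So the matrix $(\partial^j T_i)_{0 \le j \le 2}$ has rank $3$, and $c = (W_0 : -W_1 : W_2 : -W_3)$. Scaling $T$ by $g$ scales each $W_i$ by $g^3$, and the $W_i$ are regular wherever the $T_j$ are. Hence $\min_i \ord_P W_i \ge 3 \min_i \ord_P T_i$ at every place.

(3) In this case the $W_i$ are nonzero and agree up to sign. Thus $T = (\pm L_0 : \dots : \pm L_3)$, where $L_i = W_i / \prod_{j \ne i} T_j$. The functions $L_i$ are unchanged when $T$ is scaled. They are therefore regular outside $\Sigma(T)$, and their poles have order at most $0 + 1 + 2 = 3$.
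\end{proof}

\subsection{Descent along partial Frobenius maps}

Each way of writing $\{1, 2, 3\} = \{i, j, l\}$ gives birational coordinates $u = -X_0/X_i$ and $t = -X_j/X_l$ on $\Pi$, with inverse
\begin{equation} \label{eq:product}
(X_0 : X_i : X_j : X_l) = \big( u(1-t) : t-1 : t(u-1) : 1-u \big).
\end{equation}
The \emph{partial Frobenius maps} of $\Pi$ are the rational maps $(u,t) \mapsto (u^p, t)$ and $(u,t) \mapsto (u, t^p)$ in these coordinate systems. There are finitely many, and they are defined over $\FF_p$.

For $u, t \in K \setminus \{0,1\}$, the point \eqref{eq:product} is admissible if and only if
\begin{enumerate}
\item[(A1$'$)] $s$ divides $\ord_P t$ and $\ord_P(1-t) - \ord_P(1-u)$ for every $P$;
\item[(A2$'$)] $a$ divides $\ord_P u$ at every zero $P$ of $u$ outside $\Sigma(t)$.
\end{enumerate}
Indeed, (A1$'$) restates (A1). The hypothesis of (A2) says that $\ord_P t = 0$ and $\ord_P(1-u) = \ord_P(1-t)$. At such a place $u$ is regular and $\ord_P(X_0/X_l) = \ord_P u$. A zero of $u$ satisfies this hypothesis precisely when it lies outside $\Sigma(t)$.

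Since $p$ is prime to $as$, conditions (A1$'$) and (A2$'$) impose the same divisibilities on $\ord_P t$ and $\ord_P u$ after $u$ or $t$ is replaced by its $p$-th root. Since $p \equiv 1 \pmod s$, the remaining congruence in (A1$'$) is also unchanged. So taking a $p$-th root of either coordinate preserves admissibility.

\begin{lemma} \label{lem:descent}
Let $X$ be a nonconstant admissible point lying on no diagonal. Suppose that $X_m/X_n \in K^p$ for some $m \ne n$. Then $X$ is the image, under one or two partial Frobenius maps, of a nonconstant admissible point $X'$ with $h(X') < h(X)$.
\end{lemma}

\begin{proof}
Choose the coordinates so that one of $u, t$ lies in $K^p$. Neither is equal to $0$ or $1$. If both lie in $K^p$, take the $p$-th root of both, which divides the height by $p$.

Otherwise write $\{u, t\} = \{f, g^p\}$ with $f \notin K^p$, and let $X'$ be the admissible point obtained by replacing $g^p$ with $g$. It is nonconstant because $f$ is. By (A1$'$) and (A2$'$), we have $n_P(f) \ge 100$ for every $P \in \Sigma(f) \setminus \Sigma(g)$. Lemma~\ref{lem:wronskian}(1) gives
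\[ h(f) \le |\Sigma(f)| \le \tfrac{3}{100} h(f) + 3h(g), \]
so $0 < h(f) \le 4h(g)$. By \eqref{eq:product},
\[ h(X') \le h(f) + h(g) \le 5h(g) < h(g^p) \le h(X). \qedhere \]
\end{proof}

\subsection{Every curve descends}

The following proposition takes the place of a symmetric differential.

\begin{prop} \label{prop:key}
If $X$ is admissible, then $X_m/X_n \in K^p$ for some $m \ne n$.
\end{prop}

\begin{proof}
Suppose that none of these ratios lies in $K^p$. In particular $h(X) > 0$.

\medskip
\noindent
\emph{Step 1: the first Wronskian.} By (A1) and (A2), at each $P \in \Sigma(X)$ two of the orders $\ord_P X_i$ differ by at least $100$. Since
\[ \sum_P \sum_i \big( \ord_P X_i - \min_j \ord_P X_j \big) = 4h(X), \]
we get $|\Sigma(X)| \le h(X)/25$. By Lemma~\ref{lem:wronskian}(3), the $X_i$ cannot span a space of dimension $3$ over $K^p$. Their span therefore has dimension $2$.

Normalize $X_3 = -1$, so that $X_0 = 1 - X_1 - X_2$. Any two of the $X_i$ are independent over $K^p$, so $AX_1 + BX_2 = 1$ for some nonzero $A, B \in K^p$. The elements $1, A, B$ are distinct, since otherwise $X_0$ would be a $K^p$-multiple of another coordinate. Put
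\[ f = AX_1, \qquad \nu = \frac{1-B}{A-B}, \qquad \lambda = A\nu. \]
Then $f \notin K^p$, while $\lambda$ and $\nu$ are distinct elements of $K^p \setminus \{0,1\}$ with $1 - \lambda = B(1-\nu)$. In these terms,
\begin{equation} \label{eq:normalform}
X_1 = \frac{f\nu}{\lambda}, \qquad X_2 = \frac{(1-f)(1-\nu)}{1-\lambda}, \qquad X_0 = \frac{(f-\lambda)(\lambda-\nu)}{\lambda(1-\lambda)}.
\end{equation}
Write $\lambda = \mu^{Q}$ and $\nu = \kappa^{Q'}$, where $Q, Q' \ge p$ are powers of $p$ and each of $\mu, \kappa$ is either constant or not in $K^p$.

\medskip
\noindent
\emph{Step 2: the condition modulo $s$.} Let
\[ S = \Sigma(f) \cup \Sigma(\mu) \cup \Sigma(\kappa), \qquad b = |S| > 0. \]
By Lemma~\ref{lem:wronskian}(1), each of $h(f), h(\mu), h(\kappa)$ is at most $b$. Call $P \in S$ \emph{light} if
\[ n_P(f) + n_P(\mu) + n_P(\kappa) < 100. \]
The left side sums to at most $9b$ over $S$, so there are at least $0.91b$ light places.

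For $g \in K \setminus \{0,1\}$ put $\tau_P(g) = (\ord_P g, \ord_P(1-g))$. For $P \in \Sigma(g)$, this vector is $n_P(g)$ times $(1,0)$, $(0,1)$ or $(-1,-1)$, according as $g(P)$ is $0$, $1$ or $\infty$. We have $Q \equiv Q' \equiv 1 \pmod s$, so (A1) and \eqref{eq:normalform} give
\[ \tau_P(f) + \tau_P(\kappa) \equiv \tau_P(\mu) \pmod s. \]
At a light place this congruence is an equality. A combination of two different vectors among $(1,0)$, $(0,1)$, $(-1,-1)$ with positive coefficients is not a nonnegative multiple of any of the three. We conclude the following.
\begin{equation} \label{eq:light}
\parbox{0.85\textwidth}{If $P$ is light, then $n_P(\mu) = n_P(f) + n_P(\kappa) > 0$. Moreover, each $g \in \{f, \kappa\}$ with $n_P(g) > 0$ satisfies $g(P) = \mu(P)$.}
\end{equation}
In particular $3h(\mu) \ge 0.91b$. Thus $h(\mu) \ge b/4$ and $\mu \notin K^p$.

\medskip
\noindent
\emph{Step 3: comparison of heights.} Let $D$ be the set of zeros of $X_0$ outside $S$, and put $r = b + |D|$. By \eqref{eq:normalform}, $\Sigma(f/\lambda) \subset S \cup D$. Since $f/\lambda \notin K^p$, this gives $h(f/\lambda) \le r$. Therefore
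\[ Qb/4 \le h(\lambda) \le h(f) + h(f/\lambda) \le 2r. \]
As $Q > 100$, we obtain
\begin{equation} \label{eq:small}
Qb \le 8r, \qquad b \le 0.08r, \qquad |D| \ge 0.92r.
\end{equation}
At each place of $D$, the product $(f-\lambda)(\lambda-\nu)$ vanishes to order at least $a$, by (A2). Hence
\[ 92r \le a|D| \le h(f/\lambda) + h(\lambda/\nu) \le 3r + h(\nu). \]
It follows that $Q'h(\kappa) = h(\nu) \ge 89r > Qb \ge Qh(\kappa)$, so $Q' > Q$. Put $\xi = \kappa^{Q'/Q}$. Then
\[ \xi \in K^p \qquad \text{and} \qquad \lambda - \nu = (\mu - \xi)^Q. \]
Since $\mu/\xi \notin K^p$ and $\Sigma(\mu/\xi) \subset S \cup D$, we also have $h(\mu/\xi) \le r$.

\medskip
\noindent
\emph{Step 4: the second Wronskian.} For $P \in D$ put
\[ i_P = \ord_P(f - \lambda), \qquad j_P = \ord_P(\mu - \xi). \]
These are nonnegative, and $i_P + Qj_P$ is a positive multiple of $a$. Step 3 gives $\sum_{D} i_P \le r$ and $\sum_{D} j_P \le r$. If one of $i_P, j_P$ is zero, then the other is at least $a$, because $Q$ is prime to $a$. So at most $0.01r$ places of $D$ have $i_P = 0$, and at most $0.01r$ have $j_P = 0$.

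Now $\sum_D (i_P - 1) \le r - |D| = b$. Hence at most $b + 0.01r$ places have $i_P \ge 2$, and the same bound holds for $j_P \ge 2$. At every remaining place of $D$ we have $i_P = j_P = 1$. Thus the function
\[ \eta = \frac{f - \lambda}{\mu - \xi} \]
has at most $2b + 0.02r$ distinct zeros and poles outside $S$. Consider the point
\[ T = (f : -\lambda : -\eta\mu : \eta\xi), \]
whose coordinates sum to zero. By \eqref{eq:small},
\[ |\Sigma(T)| \le 3b + 0.02r \le 0.26r, \qquad h(T) \ge h(f/\lambda) \ge \sum_D i_P \ge |D| - 0.01r \ge 0.91r. \]
So $h(T) > 3|\Sigma(T)|$. By Lemma~\ref{lem:wronskian}(3), the coordinates of $T$ span a space of dimension at most $2$ over $K^p$. This space contains $f$ and $\lambda$, so it is $K^p + K^p f$. Since $\xi \in K^p$, we can write
\[ \eta = m_0 + m_1 f, \qquad \eta\mu = m_2 + m_3 f, \qquad m_i \in K^p. \]
The determinant $\Delta = m_0 m_3 - m_1 m_2$ is nonzero because $\mu \notin K^p$. Let $\varphi \in \PGL_2(K^p)$ be the transformation $z \mapsto (m_2 + m_3 z)/(m_0 + m_1 z)$. Comparing coefficients of $1$ and $f$ in $f - \lambda = \eta\mu - \eta\xi$ gives $m_3 - \xi m_1 = 1$ and $m_2 - \xi m_0 = -\lambda$. Hence $m_2 + m_3\lambda = \xi(m_0 + m_1\lambda)$, and we have shown
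\begin{equation} \label{eq:mobius}
\varphi(f) = \mu, \qquad \varphi(\lambda) = \xi.
\end{equation}

\medskip
\noindent
\emph{Step 5: reduction of $\varphi$ at a light place.} The functions $\mu, \mu f, 1, f$ span a space of dimension $3$ over $K^p$. Indeed, multiplication by $\eta$ carries their span onto the span of $1, f, f^2$, and $f$ has degree $p > 2$ over $K^p$. The relation among them has coefficients $(m_0, m_1, -m_2, -m_3)$. By Lemma~\ref{lem:wronskian}(2),
\[ h(m_0 : m_1 : m_2 : m_3) \le 3\big(h(f) + h(\mu)\big) \le 6b. \]
The integers $d_P = \ord_P \Delta - 2\min_i \ord_P m_i$ are nonnegative and divisible by $p$. Their sum is twice this height. So $d_P > 0$ for at most $12b/p < 0.12b$ places, and we may choose a light place $P$ with $d_P = 0$.

Divide the $m_i$ by one of least order at $P$. They become $p$-th powers of elements of $\cO_P$, so they are congruent to constants modulo $\m_P^p$, and their determinant becomes a unit. Thus $\varphi \in \PGL_2(\cO_P)$, and $\varphi$ is congruent modulo $\m_P^p$ to some $\overline{\varphi} \in \PGL_2(k)$.

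Let $c = \mu(P)$, which lies in $\{0, 1, \infty\}$ by \eqref{eq:light}. Then $\lambda(P) = c$, and $\xi(P) = c$ if and only if $\kappa(P) = c$. Reducing \eqref{eq:mobius} at $P$ gives $\overline{\varphi}(f(P)) = c$ and $\overline{\varphi}(c) = \xi(P)$. Therefore
\[ f(P) = c \iff \overline{\varphi}(c) = c \iff \kappa(P) = c. \]
By \eqref{eq:light}, at least one of $f$ and $\kappa$ takes the value $c$ at $P$. So all three statements hold, and \eqref{eq:light} gives
\[ 0 < n_P(f) < n_P(\mu) < 100 < p. \]
On the other hand, $\overline{\varphi}$ fixes $c$, so $\overline{\varphi}(f)$ takes the value $c$ at $P$ with multiplicity $n_P(f) < p$. Since $\mu = \varphi(f)$ agrees with $\overline{\varphi}(f)$ as a point of $\PP^1(\cO_P/\m_P^p)$, we get $n_P(\mu) = n_P(f)$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:obstruction}}

\begin{theorem} \label{thm:curves}
Every nonconstant admissible point is the image of a nonconstant point of a diagonal under a finite sequence of partial Frobenius maps. In particular, the curves in $\Pi$ traced by admissible points belong to one countable set of curves defined over $\FF_p$, independent of $k$ and $K$.
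\end{theorem}

\begin{proof}
If $X$ is not on a diagonal, Proposition~\ref{prop:key} shows that Lemma~\ref{lem:descent} applies. Use induction on $h(X)$.
\end{proof}

The map \eqref{eq:toplane} from the surface of Theorem~\ref{thm:obstruction} to $\Pi$ is quasi-finite on the open set $xyw \ne 0$. By Theorem~\ref{thm:curves}, this open set contains only countably many curves of geometric genus at most $1$, over any algebraically closed extension of $k$. A covering family would give uncountably many over an uncountable extension. This proves Theorem~\ref{thm:obstruction}. \qed

\begin{rmk}
The rational curves on these surfaces are nevertheless Zariski dense. Put $N = as$, and let $Q \equiv 1 \pmod N$ be a power of $p$. For $(u, t) = (z^{NQ}, z^N)$, all ratios of the coordinates in \eqref{eq:product} are $N$-th powers in $k(z)$. So each of the curves $u = t^Q$ is the image of a rational curve on the surface.
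\end{rmk}

\section{Invariants of Delsarte surfaces} \label{sec:invariants}

Let $\Gamma$ be a finite subgroup of $\{c \in (\Q/\Z)^4 : \sum c_i = 0\}$ of exponent $N$ prime to $p$. The Fermat surface $F_N : \sum x_i^N = 0$ covers $\Pi$ by $X_i = x_i^N$. Each $c \in \Gamma$, lifted to an element of $\Q^4$ with sum zero, defines a function $\prod X_i^{c_i} = \prod x_i^{Nc_i}$ on $F_N$. The \emph{Delsarte surface} $X_\Gamma$, of level $N$, is a smooth projective model of the field that these functions generate over $k(\Pi)$. It is birational to $F_N/G$, where $G \subset \mu_N^4/\mu_N$ is the annihilator of $\Gamma$. The properties we consider do not depend on the model.

\subsection{The fundamental group}

\begin{lemma} \label{lem:pi1}
If $G$ is generated by elements having two equal coordinates, then $\pi_1^{\et}(X_\Gamma) = 1$.
\end{lemma}

\begin{proof}
Let $Y \to X_\Gamma$ be a connected finite \'etale cover. Smooth surfaces in $\PP^3$ and their blowups are simply connected, so $k(Y)$ embeds in $k(F_N)$ over $k(X_\Gamma)$. It is the fixed field of some $G' \subset G$. As $X_\Gamma$ is proper, $G'$ contains the inertia group of every divisorial valuation of $k(F_N)$.

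Let $g \in G$ have two equal coordinates. It fixes a coordinate line of $\PP^3$ pointwise, hence a point of $F_N$. Choose local parameters $z_1, z_2$ there with $g^* z_i = \zeta^{n_i} z_i$, where $\zeta$ is a primitive $N$-th root of unity and $n_i > 0$. The monomial valuation with weights $n_1, n_2$ has residue field generated by a Laurent monomial of weight zero. So $g$ lies in its inertia group, and $G' = G$.
\end{proof}

\subsection{Supersingularity}

Let $H \subset (\Z/N)^\times$ be the subgroup generated by $p$, and let $\Gamma^\circ$ be the set of $c \in \Gamma$ with all coordinates nonzero. For nonzero $x \in \Q/\Z$, let $\saw{x}$ be the fractional part of $x$ minus $\frac12$. We use the following result. It rests on Stickelberger's theorem for Jacobi sums and on the Tate conjecture for Fermat surfaces.

\begin{theorem}[Shioda \cite{Shi86}; see also \cite{SK79}] \label{thm:shioda}
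The surface $X_\Gamma$ is Shioda supersingular if and only if $\sum_{h \in H} \sum_{i} \saw{hc_i} = 0$ for every $c \in \Gamma^\circ$.
\end{theorem}

Let $\Psi$ be the set of odd characters of $(\Z/N)^\times$ that are trivial on $H$. It is stable under Galois conjugation, and it is empty exactly when $-1 \in H$. We identify each $\psi \in \Psi$ with the primitive Dirichlet character inducing it. Put
\[ B(\psi, x) = \sum_{t \in (\Z/N)^\times} \overline{\psi}(t) \saw{tx}. \]
The set $\Gamma^\circ$ is stable under $(\Z/N)^\times$, and $\saw{x}$ is an odd function. By Fourier inversion on $(\Z/N)^\times/H$, the criterion of Theorem~\ref{thm:shioda} is equivalent to
\begin{equation} \label{eq:criterion}
\sum_{i=0}^3 B(\psi, c_i) = 0 \qquad \text{for all } \psi \in \Psi \text{ and } c \in \Gamma^\circ.
\end{equation}
Write $x = u/d$ in lowest terms, with $1 < d \mid N$. Then $B(\psi, x) = 0$ unless the conductor of $\psi$ divides $d$, in which case
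\begin{equation} \label{eq:bernoulli}
B(\psi, x) = \frac{\phi(N)}{\phi(d)} \, \psi(u) \, B_{1, \overline{\psi}} \prod_{\substack{r \mid d \\ r \text{ prime}}} \big(1 - \overline{\psi}(r)\big).
\end{equation}
Here $\phi$ is Euler's function. The generalized Bernoulli number $B_{1,\overline{\psi}}$ is nonzero because $\psi$ is odd \cite[Chapter 4]{Was97}.

\section{Existence of unirational parametrizations} \label{sec:positive}

\subsection{Forms of the additive group}

\begin{lemma} \label{lem:additive}
Let $R \in k[y_0, y_1, z_0, z_1]$ be irreducible. Suppose that, as a polynomial in $(z_0, z_1)$ over $k[y_0,y_1]$, it is additive and has nonzero linear part. Then the hypersurface $R = 0$ in $\A^4$ is unirational.
\end{lemma}

\begin{proof}
The generic fiber over the $(y_0, y_1)$-plane is a smooth one-dimensional subgroup of $\Ga^2$. It is irreducible and has a rational point, so it is geometrically connected. It is therefore isomorphic to $\Ga$ over the perfect closure of $k(y_0, y_1)$. The isomorphism is defined over $k(y_0^{1/p^n}, y_1^{1/p^n})$ for some $n$, and this is a rational function field.
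\end{proof}

Let $\pi_0, \dots, \pi_3 : \Gamma \to \Q/\Z$ be the coordinates. They generate the dual group $\Gamma^\vee$ and have sum zero. Call a finite list of elements of a $\Z/N$-module \emph{balanced} if it can be split into pairs of the form $\{x, -hx\}$ with $h \in H$, where $h$ may depend on the pair.

\begin{prop} \label{prop:unirational}
The surface $X_\Gamma$ is unirational in each of the following cases:
\begin{enumerate}
\item some $\pi_i$ is zero;
\item $-1 \in H$;
\item the list $\pi_0, \dots, \pi_3$ is balanced.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The other three $X_j$ are homogeneous coordinates on $\Pi$. So $X_\Gamma$ is birational to a torus isogenous to $\mathbb{G}_m^2$.

(2) This case is due to Shioda and Katsura \cite{Shi74, SK79}. Choose a power $q > 1$ of $p$ with $N \mid q+1$, and choose $\theta \ne 1$ in $k$ with $\theta^{q+1} = 1$. Then
\[ (z + \theta y)^{q+1} - (z + y)^{q+1} = (\theta - 1) y z^q + (\theta^q - 1) y^q z. \]
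After a linear change of variables, Lemma~\ref{lem:additive} therefore applies to the cone over $F_{q+1}$. This cone dominates $X_\Gamma$.

(3) Reorder the coordinates so that $\pi_1 = -q\pi_0$ and $\pi_3 = -q'\pi_2$, where $q, q' > 1$ are powers of $p$. Let $V \subset \A^4$ be the hypersurface
\[ y_0^N z_0^{q} + z_0 + y_1^N z_1^{q'} + z_1 = 0. \]
Its equation is irreducible, by Eisenstein's criterion in the variable $y_0$. So $V$ is unirational by Lemma~\ref{lem:additive}. The four terms, in the order written, define a dominant map $V \dashrightarrow \Pi$. For a lift of $c \in \Gamma$, put $n_i = Nc_i$. Then $\prod X_i^{n_i}$ pulls back to
\[ y_0^{Nn_0} \, y_1^{Nn_2} \, z_0^{qn_0 + n_1} \, z_1^{q'n_2 + n_3}, \]
which is an $N$-th power. Hence $k(X_\Gamma)$ embeds in $k(V)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

Unirational surfaces are Shioda supersingular \cite{Shi74}. Conversely, let $N$ be a power of $\ell \ge 11$, and suppose that $X_\Gamma$ is Shioda supersingular. By Proposition~\ref{prop:unirational}, we may assume that all $\pi_i$ are nonzero and that $-1 \notin H$, and it suffices to show that the $\pi_i$ are balanced.

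Since $(\Z/N)^\times$ is cyclic, $H$ has odd order. So $-1$ is not in the image of $H$ modulo any divisor $d > 1$ of $N$. Consequently, a list of units $u_i \in (\Z/d)^\times$ is balanced if and only if $\sum \psi(u_i) = 0$ for all $\psi \in \Psi$ of conductor dividing $d$. Indeed, both conditions say that the function on $(\Z/d)^\times/H$ counting the $u_i$ is even.

\begin{lemma} \label{lem:pointwise}
The coordinates of every $c \in \Gamma^\circ$ are balanced.
\end{lemma}

\begin{proof}
Write $c_i = u_i/d_i$ in lowest terms. Fix $\psi \in \Psi$ of conductor $f$, and for $f \mid d \mid N$ put $w_d = \sum_{d_i = d} \psi(u_i)$. Since $\psi(\ell) = 0$, equations \eqref{eq:criterion} and \eqref{eq:bernoulli} give $\sum_d w_d/d = 0$. If $d$ is maximal with $w_d \ne 0$, then $w_d/\ell$ is a nonzero algebraic integer. This is impossible, since its conjugates have absolute value at most $4/\ell < 1$. So every $w_d$ vanishes, for every $\psi$, and the coordinates of each order are balanced among themselves.
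\end{proof}

The pairing in Lemma~\ref{lem:pointwise} might depend on $c$. The next lemma removes this dependence.

\begin{lemma} \label{lem:uniform}
Fix $i$, and suppose that no $\pi_j$ lies in $\ell\Z\pi_i$. Then the $\pi_j$ that generate $\Z\pi_i$ form a balanced list.
\end{lemma}

\begin{proof}
Write these elements as $\pi_j = u_j \pi_i$, for $j \in J$. Let $\psi \in \Psi$ have conductor $f$ dividing the order of $\pi_i$. We must show that $w = \sum_{j \in J} \psi(u_j)$ vanishes.

Define $\beta$ on $\frac1N\Z/\Z$ by $\beta(u/f) = \psi(u)$ on elements of exact order $f$, and by $\beta = 0$ elsewhere. This function is odd and $H$-invariant. By Lemma~\ref{lem:pointwise}, the function $g(c) = \sum_{j=0}^3 \beta(c_j)$ vanishes on $\Gamma^\circ$. Off $\Gamma^\circ$ we have $|g| \le 3$. Also, since $\psi$ is primitive, $\beta$ sums to zero on every coset of $\frac{1}{\ell}\Z/\Z$.

We average $g$ over the coset $A = \{c \in \Gamma : c_i = 1/f\}$ of $\ker \pi_i$. The terms with $j \in J$ are constant on $A$ and contribute $w$. If $j \notin J$, then $\pi_j \notin \Z\pi_i$ by hypothesis, so $\pi_j$ is nontrivial on $\ker \pi_i$. Its values on $A$ are therefore equidistributed over a union of cosets of $\frac{1}{\ell}\Z/\Z$. Hence $\beta(c_j)$ has average zero on $A$, and $c_j$ vanishes on a proportion at most $1/\ell$ of $A$.

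Thus the average of $g$ on $A$ is $w$, while $g$ is supported on a proportion at most $3/\ell$ of $A$. This gives $|w| \le 9/\ell < 1$. The same bound holds for every conjugate of $\psi$, so the algebraic integer $w$ is zero.
\end{proof}

Order the coordinates so that $\pi_0$ has the least order. Lemma~\ref{lem:uniform} applies to $\pi_0$. If all four $\pi_j$ generate $\Z\pi_0$, we are done. Otherwise exactly two of them do, say $\pi_0$ and $\pi_1$, and they form a balanced pair. We may assume that the order of $\pi_2$ is at most that of $\pi_3$.

If $\pi_0 \notin \ell\Z\pi_2$, then Lemma~\ref{lem:uniform} applies to $\pi_2$ and shows that $\pi_2, \pi_3$ form a balanced pair. If $\pi_0 \in \ell\Z\pi_2$, then $\pi_1$ and $\pi_3 = -\pi_0 - \pi_1 - \pi_2$ also lie in $\Z\pi_2$, so $\Gamma$ is cyclic. Evaluation at a generator $c$ of $\Gamma$ is then injective on $\Gamma^\vee$. In particular $c \in \Gamma^\circ$, and Lemma~\ref{lem:pointwise} shows that the $\pi_j$ are balanced. This proves Theorem~\ref{thm:positive}. \qed

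\begin{example}
The surface $w^{11} = xy(1+x+y)^2$ corresponds to the group generated by $\frac{1}{11}(2,1,1,7)$. If $p$ has order $5$ modulo $11$, then $H$ is the group of squares and contains $-2$ and $-7$. So the surface is unirational, although $F_{11}$ is not supersingular.
\end{example}

\section{Constructions and examples} \label{sec:examples}

Let $s$ and $a$ be as in Theorem~\ref{thm:example}, put $N = as$, and let $p \nmid N$. Under \eqref{eq:toplane}, the function field of $w^a = xy(1+x^s+y^s)$ is generated over $k(\Pi)$ by $x$, $y$ and $w^s$. With $X_3 = 1$, we have $(w^s)^a = -X_0^s X_1 X_2$. Hence $X_p = X_\Gamma$, where
\[ \Gamma = \Z\alpha \oplus \Gamma_s, \qquad \alpha = \tfrac{1}{a}(s, 1, 1, -s-2), \qquad \Gamma_s = \big\{ \tfrac{1}{s}(0, \gamma_1, \gamma_2, \gamma_3) : \gamma_1 + \gamma_2 + \gamma_3 \equiv 0 \bmod s \big\}. \]
Since $a > s + 2$, all coordinates of $\alpha$ are nonzero. Thus $\Gamma^\circ = \Gamma \setminus \Gamma_s$, and every coordinate of an element of $\Gamma^\circ$ has order $a$ or $as$.

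\subsection{The supersingular primes}

\begin{prop} \label{prop:ssprimes}
The surface $X_p$ is Shioda supersingular if and only if $p$ satisfies \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:example}.
\end{prop}

\begin{proof}
We test \eqref{eq:criterion} for a given $\psi \in \Psi$, using \eqref{eq:bernoulli}.

Suppose that $\psi$ has conductor $s$. Coordinates of order $a$ contribute zero. Those of order $as$ also contribute zero, because $1 - \overline{\psi}(a) = 0$. So \eqref{eq:criterion} holds for $\psi$.

Suppose that $\psi$ has conductor $as$, and take $c = \alpha + \frac1s(0, 1, 1, -2)$. The coordinate $c_0$ contributes zero. The other three have order $as$, and $c_1 = c_2$. So the sum is $(2\zeta + \zeta') B_{1,\overline{\psi}}$ for roots of unity $\zeta, \zeta'$, which is nonzero.

Suppose that $\psi$ has conductor $a$. Compare $c = \alpha$ with $c' = \alpha + \frac1s(0, 1, -1, 0)$. We have
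\[ B\big(\psi, \tfrac1a\big) = (s-1) B_{1,\overline{\psi}}, \qquad B\big(\psi, \tfrac{s \pm a}{as}\big) = (\psi(s) - 1) B_{1,\overline{\psi}}. \]
The sums for $c$ and $c'$ differ by $2(s - \psi(s)) B_{1,\overline{\psi}} \ne 0$, so they do not both vanish.

Therefore $X_p$ is Shioda supersingular if and only if every $\psi \in \Psi$ has conductor $s$. The set $\Psi$ is empty exactly in case (i). If $\Psi$ is nonempty, it generates the group of all characters trivial on $H$. The condition then says that $H$ contains the kernel $(\Z/a)^\times$ of the reduction map to $(\Z/s)^\times$.

Let $f_a$ and $f_s$ be the orders of $p$ modulo $a$ and $s$. The intersection of $H$ with this kernel has order $f_a/\gcd(f_a, f_s)$. This equals $a - 1$ if and only if $f_a = a-1$ and $\gcd(a-1, f_s) = 1$. As $f_s$ divides $s - 1$, which divides $a - 1$, this is condition (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

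Conditions (i) and (ii) are incompatible modulo $s$.

To see that $X_p$ is simply connected, decompose $G$ into its $s$-part and its $a$-part. The elements of the $s$-part have their last three coordinates equal. Written additively, the $a$-part is the image of the hyperplane
\[ s n_0 + n_1 + n_2 - (s+2) n_3 = 0 \]
in $\FF_a^4$. This hyperplane is spanned by vectors with two zero coordinates. So Lemma~\ref{lem:pi1} applies.

The supersingular primes are given by Proposition~\ref{prop:ssprimes}. In case (i), $X_p$ is unirational by Proposition~\ref{prop:unirational}(2). In case (ii), it is not uniruled by Theorem~\ref{thm:obstruction}. In the remaining cases it is not Shioda supersingular. It is then not uniruled, because ruled surfaces are Shioda supersingular and this property descends along dominant rational maps of surfaces \cite[\S3.5]{Ch25}. \qed

\begin{cor} \label{cor:density}
For all $p$ in a set of primes of density one, there is a simply connected, Shioda supersingular Delsarte surface over $\overline{\FF}_p$ that is not covered by a family of rational or elliptic curves.
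\end{cor}

\begin{proof}
Fix a prime $s > 100$. Among the primes $p \equiv 1 \pmod s$, the conditions that $p$ be a primitive root modulo $a$ are independent for any finite set of primes $a \equiv 1 \pmod{s(s-1)}$. The condition for $a$ has relative density at least $1/a$, and $\sum 1/a$ diverges by Dirichlet's theorem. So the primes $p \equiv 1 \pmod s$ that satisfy (ii) for no $a$ have density zero. In the same way, since $\sum 1/(s-1)$ diverges, finitely many of the conditions $p \equiv 1 \pmod s$ cover a set of primes of density arbitrarily close to one. Now apply Theorems~\ref{thm:example} and~\ref{thm:obstruction}.
\end{proof}

\end{document}
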